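\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\stackrel{cc}{\sim}}

\title{Universal UHF flows and products of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $A$ be a unital $C^*$-algebra and $\alpha$ a {\em flow} on $A$, that
is, a point-norm continuous action of $\R$. An {\em $\alpha$-cocycle} is a
continuous family $(c_t)$ of unitaries of $A$ with
$c_{s+t}=c_s\alpha_s(c_t)$. A flow $\beta$ on $B$ is {\em cocycle
conjugate} to $\alpha$, written $\alpha\cc\beta$, if
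$\Ad c_t\circ\alpha_t\circ\varphi=\varphi\circ\beta_t$ for some
$\alpha$-cocycle $c$ and some isomorphism $\varphi:B\to A$. This is an
equivalence relation, and it is preserved by tensoring with a fixed flow.

The flow $\alpha$ is {\em approximately inner} if there are self-adjoint
$k_j\in A$ with $\Ad e^{itk_j}(x)\to\alpha_t(x)$ for all $t$ and $x$. Let
$\sigma$ be the flip $x\otimes y\mapsto y\otimes x$ of $A\otimes A$. It is
{\em $\alpha$-invariantly approximately inner} if $A\otimes A$ contains
unitaries $v_m$ with
\begin{equation}\label{flip}
 v_mzv_m^*\to\sigma(z),\qquad \|(\alpha_t\otimes\alpha_t)(v_m)-v_m\|\to0
 \qquad(z\in A\otimes A,\ t\in\R).
\end{equation}
No uniformity in $t$ is assumed in either definition.

Now let $A$ be a UHF algebra. A {\em generating sequence} of $A$ is an
increasing sequence of unital full matrix subalgebras with dense union. A
{\em UHF flow} is a flow which leaves each term of some generating
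sequence invariant. If $A\otimes A\cong A$, a UHF flow $\gamma$ on $A$ is
{\em universal} when $\beta\otimes\gamma\cc\gamma$ for all UHF flows
$\beta$ on $A$.

The main theorem of Kishimoto's paper \cite[Theorem 4.6]{K} says that
condition (\ref{flip}) singles out the cocycle conjugacy class of $\gamma$
among the approximately inner flows absorbing $\gamma$. His proof uses the
density of the conjugates of $\gamma$, a uniqueness result formulated with
completely bounded norms, and a two-sided approximate intertwining. These
give almost conjugacy, and a further theorem then supplies the cocycle.

The shortest route we know through the later literature is to embed
$(A,\alpha)$ into the central sequence algebra of $(A,\gamma)$ and to
apply Szab\'o's equivariant McDuff theorem \cite[Theorem 2.6]{Sz}, which
descends from work of Effros and Rosenberg \cite{ER} and R\o rdam
\cite[2.3.5, 7.2.2]{R}. The work then lies in that theorem. Unitaries are
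lifted from a sequence algebra and fed into a one-sided approximate
intertwining \cite[Lemma 2.1]{Sz}, where each is chosen subject to four
families of inequalities. Three of these do not concern the action. They
make a limit homomorphism exist and, by keeping track of a growing array
of approximate preimages, make it surjective.

We will give a proof with no central sequence algebra and no approximate
intertwining. Instead of comparing $\alpha$ with $\gamma$, we build in
\ref{absorb} a UHF flow $\beta$ fitted to $\alpha$, with one matrix factor
for each approximate flip, and show that $\alpha\otimes\beta\cc\beta$. On
each finite tensor product the isomorphism is conjugation by a finite
product of these flips. A single algebraic identity, (\ref{move}) below,
shows both that it is well defined and that it is onto; the cocycle needs
only a geometric series. Kishimoto's theorem follows in \ref{main} from
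the definition of universality. The only result on operator algebras quoted
in the proof is Glimm's classification of UHF algebras. In \ref{ex}, which
is not part of the proof, we comment on the formulation of the theorem.

Multiplying unitaries which come from the flip is the idea of the
absorption theorems just mentioned. Obtaining the cocycle as a limit of
coboundaries is taken from \cite[Lemma 2.1]{Sz}, a variant of which is
credited there to Matui. Making a flip exact on a matrix subalgebra is a
standard perturbation, also used in \cite[Proposition 4.5]{K}. What we add
is the arrangement which keeps this exactness to the end, so that the
intertwining estimates are not needed.

\section{The flip automorphism}

\begin{prop}\label{absorb}
Let $\alpha$ be an approximately inner flow on a UHF algebra $A$ for which
the flip is $\alpha$-invariantly approximately inner. Then there are a
generating sequence $(A_n)$ of $A$ and self-adjoint $h_n\in A_n$ such that
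the UHF flow
$$
 \beta_t=\bigotimes_{n=1}^\infty\Ad e^{ith_n}\qquad\text{on}\qquad
 B=\bigotimes_{n=1}^\infty A_n
$$
satisfies $\alpha\otimes\beta\cc\beta$.
\end{prop}

\begin{proof}
Repeated use of Lemma \ref{local} below gives a generating sequence
$(A_n)_{n\geq0}$ and, for $n\geq1$, unitaries $u_n\in A_n\otimes A_n$ and
self-adjoint $h_n\in A_n$ such that
\begin{align}
 u_n^*(x\otimes1)u_n&=1\otimes x &&(x\in A_{n-1}),\label{exact}\\
 \|(\alpha_t\otimes\Ad e^{ith_n})(u_n)-u_n\|&\leq2^{-n}(1+|t|)
 &&(t\in\R).\label{small}
\end{align}
Define $B$ and $\beta$ as in the statement, and put
$B_n=A_1\otimes\cdots\otimes A_n\subset B$. We regard $u_n$ as a unitary
of $A\otimes B$, with its first leg in $A$ and its second leg in the $n$th
factor of $B$, and set
$$
 w_n=u_1u_2\cdots u_n\in A_n\otimes B_n .
$$
In $A\otimes B_{n+1}=A\otimes B_n\otimes A_{n+1}$, equation (\ref{exact})
gives
\begin{equation}\label{move}
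 u_{n+1}^*(x\otimes b\otimes1)u_{n+1}=1\otimes b\otimes x
 \qquad(x\in A_n,\ b\in B_n).
\end{equation}
Taking $x=1$, we see that $u_{n+1}$ commutes with $1\otimes B_n$. So the
formulas
$$
 \varphi(b)=w_n(1\otimes b)w_n^*\qquad(b\in B_n)
$$
are consistent and define an isometric homomorphism
$\varphi:B\to A\otimes B$. Since $w_n$ is a unitary of $A_n\otimes B_n$,
(\ref{move}) also gives
$$
 w_{n+1}^*(A_n\otimes B_n)w_{n+1}=u_{n+1}^*(A_n\otimes B_n)u_{n+1}
 \subset1\otimes B_{n+1}.
$$
That is, $A_n\otimes B_n\subset\varphi(B_{n+1})$ for all $n$, and
$\varphi$ is onto.

Put $\theta=\alpha\otimes\beta$ and $c_{n,t}=w_n\theta_t(w_n^*)$. Each
$t\mapsto c_{n,t}$ is a $\theta$-cocycle, and by (\ref{small})
$$
 \|c_{n+1,t}-c_{n,t}\|=\|u_{n+1}\theta_t(u_{n+1}^*)-1\|
 \leq2^{-n-1}(1+|t|).
$$
Hence $c_t=\lim_nc_{n,t}$ exists, uniformly for bounded $t$, and is a
$\theta$-cocycle. For $b\in B_k$ and $n\geq k$ we have
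$$
 \Ad c_{n,t}\bigl(\theta_t(\varphi(b))\bigr)
 =w_n(1\otimes\beta_t(b))w_n^*=\varphi(\beta_t(b)).
$$
Letting $n\to\infty$ we obtain
$\Ad c_t\circ\theta_t\circ\varphi=\varphi\circ\beta_t$ on $\bigcup_kB_k$,
and so on $B$.
\end{proof}

\begin{lem}\label{local}
Let $\alpha$ be as in \ref{absorb} and let $(A_l)$ be any generating
sequence of $A$. Given $k$ and $\eps>0$, there are $l>k$, a unitary
$u\in A_l\otimes A_l$ and a self-adjoint $h\in A_l$ such that
$u^*(x\otimes1)u=1\otimes x$ for $x\in A_k$ and
$$
 \|(\alpha_t\otimes\Ad e^{ith})(u)-u\|\leq\eps(1+|t|)\qquad(t\in\R).
$$
\end{lem}

\begin{proof}
Take $(v_m)$ as in (\ref{flip}) and $y_m\in\bigcup_lA_l\otimes A_l$ with
$\|y_m-v_m\|\to0$. With $(e_{ij})$ a system of matrix units for $A_k$, let
$$
 z_m=\sum_i(e_{i1}\otimes1)\,y_m\,(1\otimes e_{1i}).
$$
Checking on matrix units, we have $z_m(1\otimes x)=(x\otimes1)z_m$ for
$x\in A_k$; in particular $z_m^*z_m$ commutes with $1\otimes A_k$. Also
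$\|z_m-v_m\|\to0$, because
$v_m(1\otimes e_{1i})-(e_{1i}\otimes1)v_m\to0$. Thus for large $m$ the
element $u=z_m|z_m|^{-1}$ is a unitary in $\bigcup_lA_l\otimes A_l$
satisfying the required identity, and its distance from $v_m$ tends to
zero. By (\ref{flip}) and dominated convergence we can fix $m$ so that
$$
 \int_0^1\|(\alpha_s\otimes\alpha_s)(u)-u\|\,ds<\eps/3.
$$

Now that $u$ is fixed, approximate innerness and dominated convergence give
a self-adjoint $h\in A$ such that
$f(s)=\|(\alpha_s\otimes\Ad e^{ish})(u)-u\|$ satisfies
$\int_0^1f<\eps/3$. The integral is norm continuous in $h$, so we may take
$h\in\bigcup_lA_l$. Choose $l>k$ large enough for both $u$ and $h$. The
function $f$ is even and subadditive, whence
$$
 f(t)\leq\int_0^1\bigl(f(s)+f(t-s)\bigr)\,ds\leq3\int_0^1f<\eps
 \qquad(0\leq t\leq1),
$$
and therefore $f(t)\leq\eps(1+|t|)$ for all $t$.
\end{proof}

\begin{rem}
We did not assume $A\otimes A\cong A$ in \ref{absorb}, and we used the
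first condition of (\ref{flip}) only for $z\in1\otimes A$. If $2^{-n}$ is
replaced by $2^{-n}\eps$ in (\ref{small}), the resulting cocycle satisfies
$\|c_t-1\|\leq\eps(1+|t|)$.
\end{rem}

\section{Universal UHF flows}

\begin{theo}[Kishimoto]\label{main}
Suppose that $A$ is a UHF algebra isomorphic to $A\otimes A$, that
$\gamma$ is a universal UHF flow on $A$, and that $\alpha$ is an
approximately inner flow on $A$ with $\alpha\otimes\gamma\cc\alpha$. Then
these two conditions are equivalent:
\begin{enumerate}
\item[(i)] $\alpha\cc\gamma$;
\item[(ii)] $\sigma$ is $\alpha$-invariantly approximately inner.
\end{enumerate}
Without the hypothesis $\alpha\otimes\gamma\cc\alpha$, condition (ii)
still implies $\alpha\otimes\gamma\cc\gamma$.
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). Condition (ii) is invariant under conjugacy, so let
$\alpha_t=\Ad c_t\circ\gamma_t$ with $c$ a $\gamma$-cocycle. Take a
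$\gamma$-invariant generating sequence $(A_n)$ and unitaries
$s_n\in A_n\otimes A_n$ implementing $\sigma$ on $A_n\otimes A_n$; then
$\Ad s_n\to\sigma$ pointwise. For fixed $n$ and $t$ we have
$\gamma_t|A_n=\Ad g$ with $g$ a unitary of $A_n$, and $s_n$ commutes with
$g\otimes g$. So $\gamma_t\otimes\gamma_t$ fixes $s_n$, and
$$
 \|(\alpha_t\otimes\alpha_t)(s_n)-s_n\|
 =\|c_t\otimes c_t-s_n(c_t\otimes c_t)s_n^*\|.
$$
This tends to zero because $\sigma(c_t\otimes c_t)=c_t\otimes c_t$.

(ii)$\Rightarrow$(i). Take $(A_n)$, $B$ and $\beta$ from \ref{absorb},
with $A_n\cong M_{d_n}$. In the supernatural number of $B$, a prime has
exponent $\infty$ if it divides some $d_n$ and exponent $0$ otherwise. The
same is true for $A$, since $A\otimes A\cong A$. UHF algebras are
classified by their supernatural numbers \cite{Gl}, so $B\cong A$, and
universality gives $\beta\otimes\gamma\cc\gamma$. Hence
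$$
 \alpha\otimes\gamma\ \cc\ \alpha\otimes\beta\otimes\gamma\ \cc\
 \beta\otimes\gamma\ \cc\ \gamma .
$$
This proves the last assertion, and (i) follows when
$\alpha\cc\alpha\otimes\gamma$.
\end{proof}

\section{The CAR algebra}

The introduction of \cite{K} summarizes the theorem without mentioning the
hypothesis $\alpha\otimes\gamma\cc\alpha$, as an equivalence between (ii)
and $\alpha\otimes\gamma\cc\gamma$ for approximately inner $\alpha$. One
implication is the last assertion of \ref{main}. The following example
shows that the other cannot be taken literally, so that \ref{main} omits
nothing.

\begin{example}\label{ex}
Let $F=M_{2^\infty}$, with a universal UHF flow $\gamma$. Let $X$ be the
wedge of two real projective planes, so that $K^0(X)=\Z\oplus(\Z/2)^2$ and
$K^1(X)=0$. For a dense sequence $(x_n)$ in $X$, let $D$ be the inductive
limit of the algebras $C(X,M_{2^n})$ under the maps
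$f\mapsto f\oplus f(x_n)$. Then $D$ is simple and of real rank zero
\cite{Go}, with $K_0(D)=\Z[1/2]\oplus(\Z/2)^2$ and $K_1(D)=0$. Simple
unital AH algebras of real rank zero with base spaces of dimension at most
three are classified by $(K_0,K_0^+,[1],K_1)$ \cite{EG}. Since tensoring
with $F$ kills the torsion, $D\otimes F\cong F$.

Let $\rho_t=\bigotimes_1^\infty\Ad\mathrm{diag}(1,e^{it})$ on $F$. Then
$\alpha=\id_D\otimes\rho$ is an approximately inner flow on the CAR
algebra $D\otimes F$, and
$$
 \alpha\otimes\gamma\ \cc\ \id_D\otimes\gamma\ \cc\
 \id_{D\otimes F}\otimes\gamma\ \cc\ \gamma .
$$

Suppose that $(v_m)$ satisfies (\ref{flip}) for this $\alpha$, and let
$y_m$ be the average of $(\alpha_t\otimes\alpha_t)(v_m)$ over
$0\leq t\leq2\pi$. Then $\|y_m-v_m\|\to0$ and, after reordering the
factors, $y_m\in D\otimes D\otimes C$, where $C$ is the fixed point
algebra of $\rho\otimes\rho$. The product state given by the vector
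$(1,0)$ in every factor restricts to a character $\chi$ of $C$, because in
each finite tensor product the product vector spans an eigenspace of the
implementing unitary group. Therefore the elements
$(\id\otimes\chi)(y_m)$ are asymptotically unitary and implement the flip
of $D\otimes D$ in the limit. So that flip acts trivially on
$K_0(D\otimes D)$.

On the other hand, the product map
$K_0(D)\otimes K_0(D)\to K_0(D\otimes D)$ is injective by the K\"unneth
theorem \cite{Sc}, and $a\otimes b\neq b\otimes a$ for the generators
$a,b$ of the two summands $\Z/2$. This contradiction shows that $\alpha$
does not satisfy (ii).
\end{example}

\end{document}
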